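\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CD}{\mathcal{D}}\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\SD}{\mathscr{D}}\newcommand{\SE}{\mathscr{E}}
\newcommand{\SP}{\mathscr{P}}\newcommand{\SQ}{\mathscr{Q}}
\newcommand{\ST}{\mathscr{T}}\newcommand{\SV}{\mathscr{V}}
\newcommand{\M}{\mathbb{M}}\newcommand{\K}{\mathbb{K}}
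\newcommand{\bu}{\bullet}\newcommand{\lra}{\longrightarrow}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\PDV}{\dim_{\SV(X)}}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the derived equivalences for perfect modules
over quasi-projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: Let $X$ be a quasi-projective scheme over a noetherian
ring, and let $C\M^k(X)$ be the category of perfect $\CO_X$-modules of grade $k$.
Mandal proved that $\CD^b(C\M^k(X))$ is equivalent to the derived category of
bounded complexes of vector bundles whose homology has grade at least $k$.
We give a short proof of his Equivalence Theorem in full, including the parts
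that rested on Foxby morphisms. The proof consists of two operations on a
complex: division by a maximal acyclic subcomplex, and a finite sequence of
pullbacks. It applies to every noetherian scheme with an ample line bundle.

\section{Introduction}

Quillen \cite{Q} obtained the Gersten complex in $G$-theory by filtering the
abelian category $Coh(X)$ by supports. For the $K$-theory of a singular scheme,
the work of Thomason and Trobaugh \cite{TT} provides a corresponding filtration,
whose terms are categories of complexes. It is natural to ask whether these
terms come from exact categories of sheaves. For a Cohen-Macaulay local ring,
with supports at the closed point, this was answered for $K_0$ by Roberts and
Srinivas \cite[Proposition 2]{RS}, and for derived categories by Sanders and
Sane \cite{SS}. Mandal \cite{M1, M2} answered it for all quasi-projective schemes
$X$ over noetherian rings, filtered by grade.

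To state his theorem, let $\SV(X)\subseteq\M(X)$ be the categories of vector
bundles and of coherent sheaves of finite locally free dimension. Let $\M^k(X)$
consist of the objects of $\M(X)$ of grade at least $k$, and let $C\M^k(X)$
consist of those among them of locally free dimension at most $k$. The symbol
$\SD^k$ indicates complexes whose homology has grade at least $k$
(see (\ref{nota})). The inclusions induce a commutative diagram
\begin{equation}\label{mainDia}
\vcenter{\xymatrix@C=1.8em{
\CD^b(C\M^{k+1}(X))\ar[r]^-{\zeta}\ar[d]^{\alpha} &
\CD^b(\M^{k+1}(X))\ar[r]^-{\iota}\ar[d]^{\beta} &
\SD^{k+1}(\M(X))\ar[d]^{\gamma} &
\SD^{k+1}(\SV(X))\ar[l]_-{\iota'}\ar[d]^{\eta}\\
\CD^b(C\M^{k}(X))\ar[r]^-{\zeta} &
\CD^b(\M^{k}(X))\ar[r]^-{\iota} &
\SD^{k}(\M(X)) &
\SD^{k}(\SV(X)).\ar[l]_-{\iota'}
}}
\end{equation}
The Equivalence Theorem of \cite[\S 3]{M2} says that {\it each horizontal arrow
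is an equivalence and each vertical arrow is fully faithful}. The results of
\cite{M2} in $K$-theory, $GW$-theory and Witt theory are deduced from it.
We prove it here as Theorem \ref{equivThm}.

The original proof is spread over two articles. In \cite{M2}, the functor
$\zeta$ is shown in turn to be full, faithful and essentially surjective, with
two inductions on the width of the homology. The functors $\iota$ and $\iota'$
are treated in \cite{M1}. Both $\zeta$ and $\iota'$ can be viewed as instances
of the resolution theorem for derived categories, and the real difficulty lies
in $\iota$. It is overcome in \cite{M1} by mapping Koszul complexes to a given
complex, in a graded form of a construction of Foxby (see \cite{FH, SS}).
The same technique underlies \cite{M3}. The recent and more general treatment of
Ganapathy and Sane \cite{GS1, GS2} proceeds through strong reducers. On a
quasi-projective scheme these are constructed by extending the complex to a
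projective closure and comparing graded Tate resolutions with Koszul complexes.

These arguments approximate a complex while keeping its terms in $\M(X)$.
Our observation is that it is easier to leave $\M(X)$ and return to it afterwards.
\begin{enumerate}
\item Divide the complex by a maximal acyclic subcomplex. Every term of the
quotient is supported on the support of the homology (Lemma \ref{divide}).
These terms may have infinite locally free dimension.
\item Replace the terms by objects of $C\M^k(X)$, one at a time, by pullback.
The projective dimension of the complex as a whole has never changed, and this
forces the process to stop (Lemma \ref{resolve}).
\end{enumerate}
Both steps produce actual chain maps. Hence they control morphisms as well as
objects, and they identify all four categories in a row of (\ref{mainDia}) with
one full subcategory of $\CD^b(Coh(X))$. No Koszul complex, Tate resolution,
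projective closure or induction on width occurs, and no result of
\cite{M1, M2} is used. From commutative algebra we need the Artin-Rees lemma,
the Auslander-Buchsbaum formula, and the description of grade by depth.

The separate ingredients are classical. Step (1) is a form of the well known
Artin-Rees argument that compares complexes supported on a closed set with
complexes whose homology is so supported (see \cite[\S 1.15]{K}). Step (2) is the
usual construction of a resolution. The fact that $C\M^k(X)$ has enough objects
(Lemma \ref{cover}) is due to Mandal \cite{M1, M2}; we include a direct proof.
The earlier argument closest to ours in outline is that of Hiranouchi and
Mochizuki \cite{HM}, for supports in one regularly immersed subscheme. They also
pass through complexes of sheaves with the given support, but they work with
quasi-coherent sheaves, the coherator and local cohomology.

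In \S\ref{prelim} we fix notations and prove the lemmas. The Equivalence Theorem
is proved in \S\ref{main}. In \S\ref{implications} we recall its consequence in
$K$-theory and comment on other support conditions.

\section{Preliminaries}\label{prelim}

\begin{notations}\label{nota}
We fix a noetherian scheme $X$ with an ample line bundle $\CL$, and an integer
$k\geq0$. Thus, for each coherent sheaf $\CF$, the sheaf $\CF\otimes\CL^n$ is
globally generated for $n\gg0$. Every quasi-projective scheme over a noetherian
ring has such a line bundle.
\begin{enumerate}
\item $Coh(X)$ is the category of coherent sheaves, and $\SV(X)$ is the
subcategory of locally free ones. All subcategories are full. The least length
of a resolution of $\CF$ by objects of $\SV(X)$ is $\PDV(\CF)$, and
$\M(X):=\{\CF:\PDV(\CF)<\infty\}$.
\item Put $\grade(\CF):=\inf\{i:\CE xt^i(\CF,\CO_X)\neq0\}$, and
\begin{align*}
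Coh^k(X)&:=\{\CF\in Coh(X):\grade(\CF)\geq k\},\\
\M^k(X)&:=\M(X)\cap Coh^k(X),\\
C\M^k(X)&:=\{\CF\in Coh^k(X):\PDV(\CF)\leq k\}.
\end{align*}
In particular, $\M^0(X)=\M(X)$ and $C\M^0(X)=\SV(X)$.
\item Differentials lower degrees. For an exact category $\SE$, we write
$Ch^b(\SE)$, $K^b(\SE)$ and $\CD^b(\SE)$ for its category of bounded complexes,
their homotopy category and their derived category. The class of
quasi-isomorphisms is $\SQ$.
\item For $\SE=\SV(X)$ or $\M(X)$, the complexes with all homology sheaves in
$Coh^k(X)$ form the subcategories $\mathscr{C}h^k(\SE)\subseteq Ch^b(\SE)$ and
$\SD^k(\SE)\subseteq\CD^b(\SE)$.
\end{enumerate}
\end{notations}

We recall some standard facts. By \cite[Proposition 1.2.10]{BH},
\begin{equation}\label{gradeDepth}
\CF\in Coh^k(X)\iff \depth\CO_{X,x}\geq k\ \text{ for all }x\in\Supp(\CF).
\end{equation}
So membership in $Coh^k(X)$ depends only on the support, and $Coh^k(X)$ is
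closed under subsheaves, quotients and extensions. A nonzero finite module $M$
of finite projective dimension $r$ over a noetherian local ring $R$ has
$\Ext^r_R(M,R)\neq0$, by Nakayama's lemma. Hence every nonzero stalk of an object
$\CE\in C\M^k(X)$ has projective dimension exactly $k$. This shows that our
$C\M^k(X)$ is that of \cite{M2}, with the zero sheaf included. It also shows
that the Auslander-Buchsbaum formula \cite[Theorem 1.3.3]{BH} takes the form
\begin{equation}\label{AB}
\depth\CO_{X,x}=k+\depth\CE_x\qquad\text{for }\CE\in C\M^k(X),\ x\in\Supp(\CE).
\end{equation}

The projective dimension of a complex $\CG_\bu\in Ch^b(Coh(X))$ is
$$
\pd(\CG_\bu):=\sup\left\{i:\Tor_i^{\CO_{X,x}}\big((\CG_\bu)_x,\kappa(x)\big)\neq0
\text{ for some }x\in X\right\},
$$
where $\Tor$ is the homology of the derived tensor product and
$\sup\emptyset=-\infty$. It is invariant under quasi-isomorphisms. For a sheaf
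$\CF\neq0$ in degree zero, it is the supremum of the projective dimensions of
the stalks. This equals $\PDV(\CF)$, because every coherent sheaf is a quotient
of a vector bundle. For an exact sequence
$0\to\CG'_\bu\to\CG_\bu\to\CG''_\bu\to0$, the long exact sequence of $\Tor$ gives
\begin{equation}\label{pdIneq}
\begin{aligned}
\pd(\CG'_\bu)&\leq\max\{\pd(\CG_\bu),\ \pd(\CG''_\bu)-1\},\\
\pd(\CG_\bu)&\leq\max\{\pd(\CG'_\bu),\ \pd(\CG''_\bu)\},\\
\pd(\CG''_\bu)&\leq\max\{\pd(\CG_\bu),\ \pd(\CG'_\bu)+1\}.
\end{aligned}
\end{equation}
Filtering a complex by degrees, we get
\begin{equation}\label{pdTerms}
\pd(\CG_\bu)\leq\max_i\,\{i+\pd(\CG_i)\}.
\end{equation}
Let $\SE$ be $C\M^k(X)$ or $\M^k(X)$. By (\ref{pdIneq}), $\SE$ is closed in
$Coh(X)$ under extensions and kernels of surjections. So it is an exact category.
Moreover, if a complex in $Ch^b(\SE)$ is exact as a complex of sheaves, then its
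sheaves of cycles lie in $\SE$, by induction from the lowest degree. Therefore
$\CD^b(\SE)=K^b(\SE)[\SQ^{-1}]$, where $\SQ$ has its usual meaning for complexes
of sheaves.

The first lemma supplies the objects of $C\M^k(X)$.

\begin{lemma}\label{cover}
Every $\CF\in Coh^k(X)$ is a quotient of an object of $C\M^k(X)$.
\end{lemma}
\begin{proof}
Let $\CI$ be the annihilator of $\CF$. We use prime avoidance in the following
form: {\it given distinct points $x_1,\ldots,x_r\notin\Supp(\CF)$, there are
$n\geq1$ and $s\in\Gamma(X,\CI\otimes\CL^n)$ with $s(x_i)\neq0$ for all $i$.}
For $r=0$ take $s=0$. For $r\geq1$, number the points so that $x_r$ lies outside
the closure of the others, and let $\CJ$ be the ideal of that closure. By
induction, choose $s$ for $x_1,\ldots,x_{r-1}$. By ampleness, there are $m\geq1$
and $t\in\Gamma(X,\CI\CJ\otimes\CL^m)$ with $t(x_r)\neq0$. Then $s$ or $s^m+t^n$
is as required.

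Now $\CF$ is a quotient of an object of $C\M^0(X)=\SV(X)$. Suppose we have
$p:\CE\sur\CF$ with $\CE\in C\M^j(X)$ and $j<k$. By (\ref{AB}), the depth of
$\CO_{X,x}$ equals $j$ on the finite set $\Ass(\CE)$ of associated points, and
exceeds $j$ on the rest of $\Supp(\CE)$. By (\ref{gradeDepth}), $\Ass(\CE)$ does
not meet $\Supp(\CF)$. Choose $s$ as above for the points of $\Ass(\CE)$. Then
$s:\CE\otimes\CL^{-n}\to\CE$ is injective, and its image lies in
$\CI\CE\subseteq\ker(p)$. So its cokernel $\CE'$ maps onto $\CF$, and
$\pd(\CE')\leq j+1$ by (\ref{pdIneq}). Since
$\Supp(\CE')\subseteq\Supp(\CE)\setminus\Ass(\CE)$, we have $\grade(\CE')\geq j+1$
by (\ref{gradeDepth}). Thus $\CE'\in C\M^{j+1}(X)$, and we conclude by induction
on $j$.
\end{proof}

\subsection{Two operations on complexes}

The first operation transfers a support condition from the homology to the terms.

\begin{lemma}\label{divide}
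Let $\CF_\bu\in Ch^b(Coh(X))$ and $Y:=\bigcup_i\Supp(\CH_i(\CF_\bu))$. There is a
quasi-isomorphism $\CF_\bu\to\CG_\bu$ in $Ch^b(Coh(X))$ such that
$\Supp(\CG_i)\subseteq Y$ for all $i$.
\end{lemma}
\begin{proof}
As $X$ is noetherian and $\CF_\bu$ is bounded, there is a maximal acyclic
coherent subcomplex $\CN_\bu\subseteq\CF_\bu$. The projection onto
$\CG_\bu:=\CF_\bu/\CN_\bu$ is a quasi-isomorphism. The complex $\CG_\bu$ has no
nonzero acyclic coherent subcomplex, since its preimage would be acyclic and
larger than $\CN_\bu$.

We prove $\Supp(\CG_i)\subseteq Y$ by descending induction on $i$; it is clear
for $i\gg0$. Assume it for $i+1$, and let $\CI$ be the ideal of $Y$. The sheaf of
cycles $\CZ_i\subseteq\CG_i$ is an extension of $\CH_i(\CG_\bu)$ by
$\partial\CG_{i+1}$. So it is supported in $Y$, and is killed by a power of $\CI$.
The Artin-Rees lemma \cite[Theorem 8.5]{Mt}, applied on a finite affine cover,
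gives an integer $c$ such that
$\CI^n\CG_i\cap\CZ_i\subseteq\CI^{n-c}\CZ_i$ for all $n\geq c$. Hence, for large
$n$, the subsheaf $\CS:=\CI^n\CG_i$ satisfies $\CS\cap\CZ_i=0$. Then
$0\to\CS\to\partial\CS\to0$ is an acyclic subcomplex of $\CG_\bu$. Therefore
$\CI^n\CG_i=0$.
\end{proof}

The second operation transfers finiteness of projective dimension from the
complex to the terms.

\begin{lemma}\label{resolve}
Let $\CG_\bu\in Ch^b(Coh^k(X))$ with $\pd(\CG_\bu)<\infty$. There is a
quasi-isomorphism $\CE_\bu\to\CG_\bu$ with $\CE_\bu\in Ch^b(C\M^k(X))$.
\end{lemma}
\begin{proof}
Given a degree $i$, choose $p:\CE_i\sur\CG_i$ with $\CE_i\in C\M^k(X)$, by
Lemma \ref{cover}. Form the map of complexes
$$
\xymatrix{
\cdots\ar[r] & \CG_{i+2}\ar[r]^-{(\partial,0)}\ar@{=}[d] &
\CG_{i+1}\times_{\CG_i}\CE_i\ar[r]\ar@{->>}[d] &
\CE_i\ar[r]^-{\partial p}\ar@{->>}[d]^{p} & \CG_{i-1}\ar[r]\ar@{=}[d] & \cdots\\
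\cdots\ar[r] & \CG_{i+2}\ar[r]_-{\partial} & \CG_{i+1}\ar[r]_-{\partial} &
\CG_i\ar[r]_-{\partial} & \CG_{i-1}\ar[r] & \cdots
}
$$
It is surjective, and its kernel is the acyclic complex
$\ker(p)\xrightarrow{1}\ker(p)$. So it is a quasi-isomorphism. The upper row lies
in $Ch^b(Coh^k(X))$ and differs from the lower row only in degrees $i$ and $i+1$.

After a shift, we may assume $\CG_i=0$ for $i<0$. Take $m\geq0$ so large that
$\CG_i=0$ for $i>m$ and $\pd(\CG_\bu)\leq m+k$. Make the above replacement
successively for $i=0,1,\ldots,m-1$. The result is a quasi-isomorphism
$\CE_\bu\to\CG_\bu$, where $\CE_\bu$ is concentrated in degrees $0,\ldots,m$, with
$\CE_0,\ldots,\CE_{m-1}\in C\M^k(X)$ and $\CE_m\in Coh^k(X)$.

By (\ref{pdTerms}), the subcomplex $\CE_{<m}$ of the terms of degree less than
$m$ has $\pd(\CE_{<m})\leq m-1+k$. The quotient $\CE_\bu/\CE_{<m}$ is the sheaf
$\CE_m$ placed in degree $m$. So, by (\ref{pdIneq}),
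$$
m+\pd(\CE_m)\leq\max\{\pd(\CE_\bu),\ \pd(\CE_{<m})+1\}\leq m+k.
$$
Hence $\CE_m\in C\M^k(X)$ as well.
\end{proof}

Finally, we recall a standard property of localization, going back to Verdier,
together with its proof.

\begin{lemma}\label{fractions}
Let $\ST'\subseteq\ST$ be triangulated subcategories of $K^b(Coh(X))$. Assume
one of the following:
\begin{enumerate}
\item[(a)] every object of $\ST$ receives a quasi-isomorphism from an object
of $\ST'$;
\item[(b)] every object of $\ST$ admits a quasi-isomorphism to an object of $\ST'$.
\end{enumerate}
Then $\ST'[\SQ^{-1}]\to\ST[\SQ^{-1}]$ is an equivalence.
\end{lemma}
\begin{proof}
The functor is clearly essentially surjective. In both categories, the
quasi-isomorphisms admit a calculus of left and right fractions
\cite[\S 10.3, Proposition 10.4.1]{W}. Thus a morphism $E\to F$ in
$\ST[\SQ^{-1}]$ has the form $gt^{-1}$, where $t:W\to E$ and $g:W\to F$ are in
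$\ST$ and $t\in\SQ$. It is zero if and only if $gu=0$ for some quasi-isomorphism
$u:U\to W$ in $\ST$. The same holds for $\ST'$.

Assume (a), and let $E,F\in\ST'$. Composing $t$ and $g$ with a quasi-isomorphism
from an object of $\ST'$, we may take $W\in\ST'$. So the functor is full.
If $W\in\ST'$ and $gu=0$, we may in the same way take $U\in\ST'$. So the functor
is faithful. For (b), reverse the arrows.
\end{proof}

\section{The Equivalence Theorems}\label{main}

We compare all the categories in question with the subcategory
$$
\SP^k(X):=\left\{\CF_\bu\in\CD^b(Coh(X)):\ \pd(\CF_\bu)<\infty,\ \
\CH_i(\CF_\bu)\in Coh^k(X)\text{ for all }i\right\}.
$$

\begin{theorem}\label{embedThm}
Let $X$ be a noetherian scheme with an ample line bundle, let $k\geq0$, and let
$\SE$ be $C\M^k(X)$ or $\M^k(X)$. The inclusion $\SE\subseteq Coh(X)$ induces an
equivalence $\CD^b(\SE)\to\SP^k(X)$.
\end{theorem}
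\begin{proof}
Let $\ST\subseteq K^b(Coh(X))$ consist of the complexes with finite $\pd$ whose
{\it homology} lies in $Coh^k(X)$. Let $\ST'\subseteq\ST$ consist of those whose
{\it terms} lie in $Coh^k(X)$. Both are closed under shifts and cones, by
(\ref{gradeDepth}) and (\ref{pdIneq}). Also $K^b(\SE)\subseteq\ST'$, by
(\ref{pdTerms}). A bounded coherent complex quasi-isomorphic to an object of
$\ST$ lies in $\ST$. So fractions between objects of $\ST$, and their equality,
are the same in $\ST$ as in $K^b(Coh(X))$; that is, $\ST[\SQ^{-1}]=\SP^k(X)$.
Our functor is therefore the composite
$$
\CD^b(\SE)=K^b(\SE)[\SQ^{-1}]\lra\ST'[\SQ^{-1}]\lra\ST[\SQ^{-1}]=\SP^k(X).
$$
The first arrow is an equivalence by Lemmas \ref{resolve} and \ref{fractions}(a),
since $C\M^k(X)\subseteq\SE$. For $\CF_\bu\in\ST$, take the quasi-isomorphism
$\CF_\bu\to\CG_\bu$ of Lemma \ref{divide}. The terms of $\CG_\bu$ lie in
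$Coh^k(X)$ by (\ref{gradeDepth}), and $\pd(\CG_\bu)=\pd(\CF_\bu)<\infty$. So
$\CG_\bu\in\ST'$, and the second arrow is an equivalence by
Lemma \ref{fractions}(b).
\end{proof}

Mandal's theorem follows.

\begin{theorem}\label{equivThm}
Let $X$ be a noetherian scheme with an ample line bundle, for example a
quasi-projective scheme over a noetherian ring, and let $k\geq0$. In the diagram
{\rm(\ref{mainDia})}, the functors $\zeta,\iota,\iota'$ are equivalences of
triangulated categories, and the functors $\alpha,\beta,\gamma,\eta$ are fully
faithful.
\end{theorem}

Here one point of interpretation is needed. The category $C\M^{k+1}(X)$ is not
in general contained in $C\M^k(X)$. So $\alpha$ is induced by the inclusions
$C\M^{k+1}(X)\subseteq\M^k(X)\supseteq C\M^k(X)$; that is,
$\alpha=\zeta^{-1}\beta\zeta$, and the left square commutes up to natural
isomorphism.

\begin{proof}
By Theorem \ref{embedThm}, both $\CD^b(C\M^k(X))$ and $\CD^b(\M^k(X))$ map to
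$\SP^k(X)$ by equivalences. The case $k=0$ says that $\CD^b(\SV(X))$ and
$\CD^b(\M(X))$ map to $\SP^0(X)$ by equivalences. These preserve homology, so they
restrict to equivalences from $\SD^k(\SV(X))$ and $\SD^k(\M(X))$ to $\SP^k(X)$.

The functors $\zeta,\iota,\iota'$ are induced by inclusions, so they commute with
these four equivalences. Hence they are equivalences. The same holds with $k+1$
in place of $k$. Under these equivalences, each of $\beta,\gamma,\eta$ corresponds
to the inclusion $\SP^{k+1}(X)\subseteq\SP^k(X)$ of full subcategories of
$\CD^b(Coh(X))$. Hence they are fully faithful, and so is $\alpha$.
\end{proof}

\section{Implications in $K$-theory, and other supports}\label{implications}

\subsection{$K$-theory}

For completeness, we recall how the $K$-theory statement of \cite{M2} follows.
The deduction is Mandal's. We write $\K$ for the non-connective $K$-theory
spectrum, $X^{(k)}$ for the set of points of codimension $k$, and
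$X_x:=\Spec(\CO_{X,x})$.

\begin{corollary}
With $X$ and $k$ as in {\rm(\ref{equivThm})}, there is a zig-zag of homotopy
equivalences between $\K(C\M^k(X))$ and $\K(\mathscr{C}h^k(\SV(X)),\SQ)$.
If $X$ is Cohen-Macaulay of finite dimension, these give a homotopy fibration
$$
\K(C\M^{k+1}(X))\lra\K(C\M^k(X))\lra\coprod_{x\in X^{(k)}}\K(C\M^k(X_x)).
$$
\end{corollary}
\begin{proof}
For an exact category $\SE$, the map $\K(\SE)\to\K(Ch^b(\SE),\SQ)$ is a homotopy
equivalence \cite[3.2.30]{S}. By Theorem \ref{equivThm}, the inclusions
$$
Ch^b(C\M^k(X))\subseteq\mathscr{C}h^k(\M(X))\supseteq\mathscr{C}h^k(\SV(X))
$$
of complicial exact categories induce equivalences of derived categories. Such
functors induce homotopy equivalences on $\K$ \cite[3.2.29]{S}. This proves the
first assertion. If $X$ is Cohen-Macaulay, grade is the codimension of the
support, by (\ref{gradeDepth}). By Balmer's theorem \cite{B}, the sequence
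$$
\SD^{k+1}(\SV(X))\lra\SD^k(\SV(X))\lra\coprod_{x\in X^{(k)}}\SD^k(\SV(X_x))
$$
is then exact up to factors. By the localization theorem \cite[3.2.27]{S}, the
$\K$-theory spectra of the underlying categories of complexes form a homotopy
fibration. Now apply the first assertion to $X$ and to each $X_x$.
\end{proof}

The passage from Theorem \ref{equivThm} to $GW$-theory and Witt theory is carried
out in \cite[\S 4]{M2}, and we have nothing to add to it.

\subsection{Other supports}

\begin{remark}
Let $Z\subseteq X$ be closed, and let $Coh_Z(X)$ be the category of coherent
sheaves supported in $Z$. Suppose that $Z$ is defined by ideals $\CI_n$, cofinal
with the powers of the ideal of $Z$, such that $\pd(\CO_X/\CI_n)\leq k$ for all
$n$. Each $\CF\in Coh_Z(X)$ is then a quotient of $\CE/\CI_n\CE$, for some vector
bundle $\CE$ and some $n$. This takes the place of Lemma \ref{cover}. Apart from
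that lemma, we used only that $Coh^k(X)$ is defined by a condition on supports.
So the same proof shows that the derived category of
$\{\CF\in Coh_Z(X):\pd(\CF)\leq k\}$ is equivalent to the subcategory of
$\CD^b(\SV(X))$ of complexes with homology supported in $Z$.

If $\CI$ defines a regular immersion of codimension $k$, one can take
$\CI_n=\CI^n$, because each $\CI^j/\CI^{j+1}$ is locally free over $\CO_X/\CI$.
For our schemes $X$, this recovers the equivalences of \cite{HM} and \cite{M3}.
\end{remark}

\begin{thebibliography}{GS2}

\bibitem[B]{B} P. Balmer, {\it Supports and filtrations in algebraic geometry and
modular representation theory}, Amer. J. Math. 129 (2007), 1227--1250.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, Cambridge
Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem[FH]{FH} H.-B. Foxby and E. Halvorsen, {\it Grothendieck groups for
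categories of complexes}, J. K-Theory 3 (2009), 165--203.

\bibitem[GS1]{GS1} K. Ganapathy and S. Sane, {\it Derived equivalences via Tate
resolutions}, arXiv:2601.12531.

\bibitem[GS2]{GS2} K. Ganapathy and S. Sane, {\it Derived equivalences for chain
complexes with support}, arXiv:2601.16729.

\bibitem[HM]{HM} T. Hiranouchi and S. Mochizuki, {\it Deforming motivic theories I:
Pure weight perfect Modules on divisorial schemes}, arXiv:0803.3669.

\bibitem[K]{K} B. Keller, {\it On the cyclic homology of exact categories},
J. Pure Appl. Algebra 136 (1999), 1--56.

\bibitem[M1]{M1} S. Mandal, {\it Foxby-morphism and derived equivalences},
J. Algebra 440 (2015), 113--127.

\bibitem[M2]{M2} S. Mandal, {\it Witt, $GW$, $K$-theory of quasi-projective
schemes}, J. Pure Appl. Algebra 221 (2017), 286--303. Our references are to
arXiv:1507.03978, version dated 9 September 2015.

\bibitem[M3]{M3} S. Mandal, {\it Localization problems of Quillen},
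arXiv:2306.09284.

\bibitem[Mt]{Mt} H. Matsumura, {\it Commutative ring theory}, Cambridge Studies in
Advanced Mathematics 8, Cambridge University Press, 1986.

\bibitem[Q]{Q} D. Quillen, {\it Higher algebraic $K$-theory I}, Lecture Notes in
Math. 341, Springer, 1973, 85--147.

\bibitem[RS]{RS} P. Roberts and V. Srinivas, {\it Modules of finite length and
finite projective dimension}, Invent. Math. 151 (2003), 1--27.

\bibitem[SS]{SS} W. Sanders and S. Sane, {\it Finite homological dimension and a
derived equivalence}, Trans. Amer. Math. Soc. 369 (2017), 3911--3935.

\bibitem[S]{S} M. Schlichting, {\it Higher algebraic $K$-theory}, in: Topics in
algebraic and topological $K$-theory, Lecture Notes in Math. 2008, Springer, 2011,
167--241.

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, {\it Higher algebraic $K$-theory of
schemes and of derived categories}, in: The Grothendieck Festschrift III,
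Birkh\"auser, 1990, 247--435.

\bibitem[W]{W} C. Weibel, {\it An introduction to homological algebra}, Cambridge
Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
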